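\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}_\e}
\newcommand{\D}{\mathcal{D}_\e}
\newcommand{\C}{\mathcal{C}}
\newcommand{\zs}{z_\ast}
\newcommand{\zds}{\dot z_\ast}
\newcommand{\bz}{\bar z}
\newcommand{\Va}{V^\ast}
\newcommand{\qa}{q^\ast}
\newcommand{\pa}{p^\ast}
\newcommand{\vp}{\varphi_\alpha}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\normf}[1]{\lVert#1\rVert_{\F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
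\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the small variance expansion for the infinitesimal model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Cauchy problem for Fisher's infinitesimal model with trait-dependent mortality, when the segregational variance is of order $\e^2\ll1$. A theorem of Patout describes the departure of the solution from a moving Gaussian profile, with an error $O(\e^2)$ in a weighted $\C^3$ norm, uniformly in time. We give a short and self-contained proof. The nonlinearity is expanded once, in a Banach algebra, and the resulting linear equation is handled by a maximum principle. The argument constructs the solution and works under weaker hypotheses. One assertion of the original statement, about the scalar factor that fixes the total mass, is false as printed. We prove a corrected version and show by an example that it is optimal.
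\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

This article is about nonnegative solutions of the Cauchy problem
\begin{equation}\label{Pf}\tag{$P_tf_\e$}
\e^2\p_tf_\e+m(z)f_\e=\B(f_\e),\quad t>0,\ z\in\R,\qquad f_\e(0,\cdot)=f_\e^0,
\end{equation}
where
\[
\B(f)(z)=\frac1{\e\sqrt\pi}\iint_{\R^2}\exp\Big[-\frac1{\e^2}\Big(z-\frac{z_1+z_2}2\Big)^2\Big]\frac{f(z_1)f(z_2)}{\int_\R f}\,dz_1dz_2 .
\]
Solutions are taken in $\C(\R_+;L^1(\R))$, in the sense of Duhamel's formula. The unknown is the density of a sexually reproducing population structured by a trait $z$. Individuals die at rate $m$, and each newborn has the mean trait of its parents plus a Gaussian noise of variance $\e^2/2$. This rule is the infinitesimal model of \cite{Fisher}; see \cite{BEV} for its derivation.

For asexual populations, the study of small variance limits through a logarithmic transform goes back to \cite{DJMP}. For the operator $\B$, \cite{CGP} constructed nearly Gaussian stationary profiles. \cite{Patout} then treated \eqref{Pf}, in about sixty pages, and his theorem is our subject. Two other methods have appeared since. \cite{GHM} use moments and a Wasserstein contraction. Under different hypotheses, they show that the normalized solution is within $O(\e^{1-\eta})$ of a Gaussian in the distance $W_1$, for any $\eta>0$. \cite{HM} use Hermite expansions to construct steady states and prove their local stability in a weighted $L^2$ space. Neither of these results gives pointwise control of $\log f_\e$ and its derivatives, which is the content of Patout's theorem.

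We recall the setting of \cite{Patout}; references are to the arXiv version of January 2020. Given $\zs(0)$, define $\zs$ and $\lambda$ by
\[
\zds=-m'(\zs),\qquad \dot\lambda=1-m(\zs),\quad\lambda(0)=0 .
\]
Throughout, a prime denotes $\p_z$, and
\[
x=z-\zs(t),\qquad \bz=\zs(t)+\frac x2,\qquad M(t,z)=1+m(z)-m(\zs)-m'(\zs)x .
\]
Thus $M=1$ and $M'=0$ at $z=\zs$. We look for a solution of the form
\begin{equation}\label{hopfcole}
f_\e(t,z)=\frac1{\e\sqrt{2\pi}}\exp\Big(\frac{\lambda(t)}{\e^2}-\frac{x^2}{2\e^2}-U_\e(t,z)\Big).
\end{equation}
Let $Y=(Y_1,Y_2)$ be a centered Gaussian vector with $\EE Y_i^2=\frac34$ and $\EE Y_1Y_2=-\frac14$. Then $Y_0:=Y_1+Y_2$ is a standard Gaussian. If two parents are drawn independently from $\mathcal N(\zs,\e^2)$, their child also has law $\mathcal N(\zs,\e^2)$. Given that the child has trait $z$, the parents are distributed as $(\bz+\e Y_1,\bz+\e Y_2)$. Hence \eqref{hopfcole} turns \eqref{Pf} into
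\begin{equation}\label{PU}\tag{$P_tU_\e$}
\e^2\p_tU_\e=M-I_\e(U_\e)\exp\big(U_\e(z)-2U_\e(\bz)+U_\e(\zs)\big),\qquad
I_\e(U)=\frac{\EE\, e^{\D U}}{\EE\, e^{\D^\ast U}},
\end{equation}
where
\[
\D U(z)=2U(\bz)-U(\bz+\e Y_1)-U(\bz+\e Y_2),\qquad \D^\ast U=U(\zs)-U(\zs+\e Y_0).
\]
At $\e=0$ the equation reads $U(z)-2U(\bz)+U(\zs)=\log M$. It is solved by
\begin{equation}\label{def Va}
\Va(t,z)=\sum_{i\geq0}2^i\log M\big(t,\zs+2^{-i}x\big),
\end{equation}
to which any affine function may be added.

\begin{ass}\label{ass m}
The function $m\in\C^5(\R)$ is bounded below. For some $\alpha\in(0,1)$, with $\vp(t,z)=(1+\abs x)^\alpha$:
\begin{enumerate}
\item[(A1)] $\zs(t)$ converges, as $t\to\infty$, to a point where $m''>0$;
\item[(A2)] $\inf_{\R_+\times\R}M>0$;
\item[(A3)] $\vp\,\p_z^kM/M$ is bounded on $\R_+\times\R$ for $k=1,\dots,5$;
\item[(A4)] $\limsup_{\abs z\to\infty}\ \sup_{t\geq0}M(t,\bz)/M(t,z)<\frac12$.
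\end{enumerate}
\end{ass}

\begin{remark}
\cite{Patout} also requires $\alpha<2-\log_23$ and a bound on $M'(t,\bz)/M'(t,z)$ at infinity. We need neither.
\end{remark}

The affine part of $U_\e$ is split off by writing
\begin{equation}\label{decomp}
U_\e=p_\e(t)+q_\e(t)x+V_\e(t,z),\qquad V_\e(t,\zs)=V_\e'(t,\zs)=0 .
\end{equation}
Given $\qa(0)$ and $\pa(0)$, the limits of $q_\e$ and $p_\e$ will be the solutions of
\begin{align}
\dot q^\ast&=-m''(\zs)\qa+\tfrac12m'''(\zs)-2m'(\zs)m''(\zs),\label{def qa}\\
\dot p^\ast&=-m'(\zs)\qa+\tfrac12m''(\zs).\label{def pa}
\end{align}

\begin{definition}[Norm]\label{def F}
Fix a time $t$. For $v\in\C^3(\R)$ with $v(\zs)=v'(\zs)=0$, set $\Xi v(z)=v(z)-2v(\bz)$ and
\[
\normf v=\sup_z\ \max\big(\abs{v'},\ \vp\abs{v''},\ \vp\abs{v'''},\ \abs{\Xi v},\ \vp\abs{(\Xi v)'}\big).
\]
\end{definition}

The norm used in \cite{Patout} is the supremum in time of this quantity.

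\begin{thm}[Convergence]\label{main}
Under Assumption~\ref{ass m}, there are $\delta_0,C>0$, depending only on $m$, $\zs(0)$, $\alpha$ and $\qa(0)$, with the following property. Let $f_\e^0$ be given by \eqref{hopfcole} with $U_\e(0,\cdot)\in\C^3(\R)$, and suppose that
\[
\delta:=\e^2+\normf{V_\e(0)-\Va(0)}+\abs{q_\e(0)-\qa(0)}\leq\delta_0 .
\]
Then \eqref{Pf} has a unique solution. It has the form \eqref{hopfcole} with $U_\e(t,\cdot)\in\C^3(\R)$, and
\begin{equation}\label{main est}
\sup_{t\geq0}\Big(\normf{V_\e(t)-\Va(t)}+\abs{q_\e(t)-\qa(t)}+\abs{\dot p_\e(t)-\dot p^\ast(t)}\Big)\leq C\delta .
\end{equation}
In particular, for every $K_0$ there are $K_0'$ and $\e_0>0$ such that the following holds. If $\e\leq\e_0$ and $\normf{V_\e-\Va}$, $\abs{q_\e-\qa}$, $\abs{p_\e-\pa}$ are at most $K_0\e^2$ at $t=0$, then for all $t\geq0$
\[
\normf{V_\e-\Va}\leq K_0'\e^2,\qquad\abs{q_\e-\qa}\leq K_0'\e^2,\qquad\abs{p_\e-\pa}\leq K_0'\e^2(1+t).
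\]
\end{thm}

The bounds on $V_\e$ and $q_\e$ are exactly those of \cite[Theorem 1.4]{Patout}. The bound on $p_\e$ differs from the one printed there in two ways. There, \eqref{def pa} has $m''$ in place of $\frac12m''$, and the factor $1+t$ is absent. That assertion is false, and both changes are necessary.

\begin{prop}[Optimality of the bound on $p_\e$]\label{counter}
Let $m(z)=z^2/2$, $\zs(0)=0$ and $U_\e(0,\cdot)=\Va(0,\cdot)$. Then Assumption~\ref{ass m} holds and, for small $\e$ and all $t\geq0$,
\[
\big|p_\e(t)-\big(\tfrac12-\e^2\big)t\big|\leq C(\e^2+\e^3t).
\]
Consequently, there is no function $\pa$ independent of $\e$ such that $p_\e-\pa$ is bounded on $\R_+$ for all small $\e$.
\end{prop}

The scalar $p_\e$ only multiplies $f_\e$ by a function of time, so this correction does not affect the trait distribution.

\section{Heuristics and method of proof}\label{sec heuristics}

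Put $v=V_\e-\Va$ and $\xi=\Xi v$. Since $\Xi\Va=\log M$, Problem \eqref{PU} reads
\begin{equation}\label{PU2}
\e^2\p_tU_\e=M\big(1-I_\e(U_\e)e^{\xi}\big).
\end{equation}
As $I_\e$ is close to $1$, we expect $\e^2\p_tv\approx-M\big(v(z)-2v(\bz)\big)$. Near $\zs$, this equation damps the $j$-th derivative of $v$ at rate $(1-2^{1-j})/\e^2$, for $j\geq2$. Far from $\zs$, it damps $\xi$, because $2M(\bz)<M(z)$ there.

This picture is due to \cite{Patout}, as is the idea of applying a maximum principle to $\xi$ and to derivatives of $v$. The series \eqref{def Va} and the use of the symmetry of $Y$ in the expansion of $I_\e$ come from \cite{CGP}. We use these ideas, but no result of either paper. Three changes shorten the argument.

\begin{itemize}
\item[$\triangleright$] \emph{The weighted $\C^3$ norm is an algebra norm.} The inequality $\norm{e^g-1-g}\leq\norm g^2e^{\norm g}$ therefore linearizes \eqref{PU2} together with its first three derivatives. This replaces the separate estimates of the mixed derivatives of $I_\e$ and the derivative-by-derivative linearization in Sections 3, 4 and 6 of \cite{Patout}.
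\item[$\triangleright$] \emph{The Gaussian average stays in the linear operator.} The equation for $v$ is then a linear one with a remainder of size $\e^2+\normf v^2$. No contraction constant has to be tracked through the nonlinear terms, and the restriction on $\alpha$ disappears.
\item[$\triangleright$] \emph{An exponential weight absorbs the lower order terms near $\zs$.} This is the device of \cite{Bielecki} for Volterra equations, used here in the trait variable. It removes the decomposition into short time intervals and dyadic rings.
\end{itemize}

We run the estimates with a truncated $Y$. The problem is then an ordinary differential equation in $\C^3(J)$, for a compact interval $J$, so all suprema are attained and depend continuously on time.

Section~\ref{sec prelim} introduces the truncation and the norms, and estimates $\Va$. Section~\ref{sec I} expands $I_\e$, and Section~\ref{sec eq} derives the equations for $p_\e$, $q_\e$ and $v$. The linear estimate is in Section~\ref{sec stab}. Theorem~\ref{main} is proved in Section~\ref{sec proof}, and Proposition~\ref{counter} in Section~\ref{sec disc}.

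\section{Preliminary results: truncation, norms and estimates of $\Va$}\label{sec prelim}

The constants $C$, $c>0$, and those implicit in $O(\cdot)$, depend only on $m$, $\zs(0)$, $\alpha$ and $\qa(0)$. They never depend on $\e$, on time, or on the parameter $n$ below.

\subsection{The truncated problem}
Let $\e\leq\frac12$ and $n\geq1/\e$. Until the end of Section~\ref{sec global}, $Y$ is replaced by $Y\mathbf 1_{\{\abs Y\leq n\}}$, still with $Y_0=Y_1+Y_2$. Its law is invariant under $Y\mapsto-Y$ and under the exchange of $Y_1$ and $Y_2$. The Gaussian covariance has eigenvalues $\frac12$ and $1$, and the truncation changes second moments by $O(n^{-2})$. Therefore
\begin{equation}\label{moments}
\EE\, e^{\abs Y^2/4}\leq C,\qquad\EE Y_1^2=\tfrac34+O(\e^2),\qquad\EE Y_0^2=1+O(\e^2).
\end{equation}
Let $J=\{\abs z\leq n+\sup_t\abs{\zs(t)}\}$. For $z\in J$, the points $\zs$, $\bz$, $\bz+\e Y_1$, $\bz+\e Y_2$ and $\zs+\e Y_0$ all lie in $J$. So \eqref{PU} makes sense on $J$, and we call it the \emph{truncated problem}. Its right-hand side is continuous from $\R_+\times\C^3(J)$ to $\C^3(J)$. On bounded sets it is bounded, and Lipschitz in $U$. By the Cauchy--Lipschitz theorem there is a maximal solution, of class $\C^1$ in time with values in $\C^3(J)$. It is global if it stays bounded on bounded time intervals.

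\subsection{A Banach algebra}
Suprema in $z$ are now taken over $J$, including in Definition~\ref{def F}. At a given time, put
\[
\norm g_k=\sup\abs g+\sum_{j=1}^k\frac1{j!}\sup\vp\abs{g^{(j)}}.
\]
Leibniz' rule and $\vp\geq1$ give $\norm{gh}_k\leq\norm g_k\norm h_k$. Summing the exponential series,
\begin{equation}\label{exp}
\norm{e^g-1-g}_k\leq\norm g_k^2\,e^{\norm g_k}.
\end{equation}
The weight satisfies, for $y\in\R$ and $i\geq0$,
\begin{equation}\label{weight}
\vp(z)\leq2(1+\abs y)\,\vp(\bz+y),\qquad\vp(z)\leq2^{i\alpha}\vp(\zs+2^{-i}x).
\end{equation}
Hence, if $\bz+y\in J$ for all $z\in J$,
\begin{equation}\label{shift}
\norm{z\mapsto g(\bz+y)}_k\leq(1+\abs y)\norm g_k .
\end{equation}
Note also that $\normf v$ is equivalent to $\norm{\Xi v}_1+\norm{v'}_2$, and that $\norm{\Xi v}_3\leq C\normf v$.

\begin{lem}[Inversion of $\Xi$]\label{lem sum}
Let $2\leq k\leq5$. Suppose that $g(\zs)=g'(\zs)=0$ and that $\vp\abs{g^{(j)}}\leq B$ for $1\leq j\leq k$. Then $\Sigma g(z):=\sum_{i\geq0}2^ig(\zs+2^{-i}x)$ is the only $\C^1$ function $w$ with $\Xi w=g$ and $w(\zs)=w'(\zs)=0$. Moreover $\norm{(\Sigma g)'}_{k-1}\leq CB$.
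\end{lem}

\begin{proof}
Let $z_i=\zs+2^{-i}x$. The $j$-th derivative of the series is $\sum_i2^{i(1-j)}g^{(j)}(z_i)$. For $j\geq2$, its product with $\vp(z)$ is at most $B\sum_i2^{i(1-j+\alpha)}\leq CB$, by \eqref{weight}. For $j=1$ we use $\abs{g'}\leq B\min(\abs x,\abs x^{-\alpha})$. Splitting the sum at $2^{-i}\abs x=1$ leaves two geometric series, bounded by $CB$. Clearly $\Xi\Sigma g=g$. Conversely, $\Xi w=g$ gives $w(z)=\sum_{i<N}2^ig(z_i)+2^Nw(z_N)$, and the last term tends to $w'(\zs)x=0$.
\end{proof}

\subsection{Control of $(\qa,\Va)$}
By (A1), $\zs$ and $\zds$ are bounded, and
\begin{equation}\label{damping}
\exp\Big(-\int_s^tm''(\zs)\Big)\leq Ce^{-c(t-s)},\qquad0\leq s\leq t .
\end{equation}
So $\qa$ is bounded. By (A4), we can fix $R>0$ and $\theta<1$ such that
\begin{equation}\label{far}
2M(t,\bz)\leq\theta M(t,z)\quad\text{whenever }\abs x\geq R .
\end{equation}

\begin{lem}[Division by $M$]\label{lem div}
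If $\abs g\leq B(1+\abs x)$ and $\abs{g^{(j)}}\leq B$ for $j=1,2,3$, then $\norm{g/M}_3\leq CB$.
\end{lem}

\begin{proof}
Iterating \eqref{far} and using (A2) gives $M\geq c(1+\abs x)\geq c\vp$. By (A3), $\abs{(1/M)^{(j)}}\leq C/(M\vp)$ for $j=1,2,3$. Now apply Leibniz' rule.
\end{proof}

\begin{prop}[Properties of $\Va$]\label{prop Va}
We have $\Va\in\C^1(\R_+;\C^3(J))$ and
\[
\norm{\p_z\Va}_4+\norm{\p_t\Va/M}_3\leq C,\qquad\p_z^2\Va(\zs)=2m''(\zs),\qquad\p_z^3\Va(\zs)=\tfrac43m'''(\zs).
\]
\end{prop}

\begin{proof}
Let $\ell=\log M$, so that $\Va=\Sigma\ell$. By (A3), $\vp\abs{\ell^{(j)}}\leq C$ for $1\leq j\leq5$, and Lemma~\ref{lem sum} bounds $\norm{\p_z\Va}_4$. For $j=2,3$ we have $\ell^{(j)}(\zs)=m^{(j)}(\zs)$, which gives the two values at $\zs$.

The time derivative at fixed $x$ is $\p_t+\zds\p_z$. Since $\p_tM=-\zds m''(\zs)x$,
\[
h:=(\p_t+\zds\p_z)\ell=\zds\big(\ell'-m''(\zs)\,x/M\big).
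\]
This function satisfies $h(\zs)=h'(\zs)=0$, and $\norm h_3\leq C$ by Lemma~\ref{lem div}. So $\Sigma h$ and its first three derivatives converge locally uniformly in $(t,z)$, and $\p_t\Va=\Sigma h-\zds\p_z\Va$. By Lemma~\ref{lem sum}, this function satisfies the hypotheses of Lemma~\ref{lem div} with $B=C$.
\end{proof}

\section{Linearization of $I_\e$}\label{sec I}

In this section and the next, $U$ solves the truncated problem on $[0,T]$. We drop the index $\e$ from \eqref{decomp} and write
\[
U=U^\circ+v,\qquad U^\circ=p+qx+\Va .
\]
We assume that on $[0,T]$
\begin{equation}\label{H}
\abs{q-\qa}\leq1,\qquad\normf v\leq\delta_1,\qquad\e\leq\delta_1,
\end{equation}
where $\delta_1\leq\frac12$ is a small constant. Then $\norm{\p_zU^\circ}_4+\norm{U'}_2\leq C$.

\subsection{Expansion in the algebra}

\begin{prop}[Linearization of $I_\e$]\label{prop I}
For every $v\in\C^3(J)$ with $v(\zs)=v'(\zs)=0$,
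\begin{equation}\label{Dv}
\norm{\EE\D v}_2\leq C\e\normf v,\qquad\norm{\EE\D v}_3\leq C\normf v .
\end{equation}
Under \eqref{H}, with $\delta_1$ small enough,
\[
\norm{I_\e(U)-1-\EE\D v}_3\leq C\big(\e^2+\normf v^2\big).
\]
\end{prop}

\begin{proof}
Let $H=1+\abs Y^2$. Taylor's formula gives
\[
\D u=-\e\sum_{i=1}^2Y_i\int_0^1u'(\bz+s\e Y_i)\,ds=-\e Y_0u'(\bz)-\e^2\sum_{i=1}^2Y_i^2\int_0^1(1-s)u''(\bz+s\e Y_i)\,ds .
\]
By \eqref{shift} and $\EE Y_0=0$,
\[
\norm{\D u}_k\leq C\e H\norm{u'}_k,\qquad\norm{\EE\D u}_k\leq C\e^2\norm{u''}_k .
\]
Taking $u=U^\circ$ and $k=3$, we get $\norm{\D U^\circ}_3\leq C\e H$ and $\norm{\EE\D U^\circ}_3\leq C\e^2$. Taking $u=v$ and $k=2$, we get $\norm{\D v}_2\leq C\e H\normf v$. Moreover
\begin{equation}\label{D3}
(\D v)'''=\tfrac14v'''(\bz)-\tfrac18v'''(\bz+\e Y_1)-\tfrac18v'''(\bz+\e Y_2),
\end{equation}
so $\norm{\D v}_3\leq CH\normf v$ by \eqref{weight}. This proves \eqref{Dv}.

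We now have $\norm{\D U}_3\leq C(\e+\normf v)H$, which is at most $H/8$ if $\delta_1$ is small. By \eqref{exp} and \eqref{moments},
\[
\norm{\EE\, e^{\D U}-1-\EE\D v}_3\leq\norm{\EE\D U^\circ}_3+C(\e+\normf v)^2\,\EE\big[H^2e^{H/8}\big]\leq C\big(\e^2+\normf v^2\big).
\]
The denominator of $I_\e$ does not depend on $z$. It equals $1+O(\e^2)$, because $\abs{\D^\ast U}\leq C\e\abs Y$ and $\abs{\D^\ast U+\e qY_0}\leq C\e^2\abs Y^2$.
\end{proof}

\subsection{Refined estimates at $z=\zs$}

\begin{prop}[Expansion at $\zs$]\label{prop Izs}
Under \eqref{H},
\begin{align*}
I_\e(U)(\zs)&=1-\tfrac12\e^2m''(\zs)+O\big(\e^4+\e^2\normf v\big),\\
I_\e(U)'(\zs)&=\e^2\big(m''(\zs)q-\tfrac12m'''(\zs)\big)+O\big(\e^4+\e^2\normf v\big).
\end{align*}
\end{prop}

\begin{proof}
Let $a=\D U(\zs)$, $b=(\D U)'(\zs)$ and $d=\D^\ast U$. The two quantities to be computed are $\EE e^a/\EE e^d$ and $\EE[be^a]/\EE e^d$. Define $a^\circ,b^\circ,d^\circ$ in the same way from $U^\circ$. All six variables are $O(\e\abs Y)$.

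We first remove $v$. Since $v(\zs)=v'(\zs)=0$,
\[
\abs{a-a^\circ}+\abs{d-d^\circ}+\big|b-b^\circ+\tfrac\e2v''(\zs)Y_0\big|\leq C\e^2\abs Y^2\normf v .
\]
So $\EE[e^a-e^{a^\circ}]$ and $\EE[e^d-e^{d^\circ}]$ are $O(\e^2\normf v)$. Using $\EE Y_0=0$, the same holds for the expectation of each term in
\[
be^a-b^\circ e^{a^\circ}=(b-b^\circ)+(b-b^\circ)(e^a-1)+b^\circ(e^a-e^{a^\circ}).
\]

Next, freeze $t$, $q$ and $n$, and view $e^{a^\circ}$, $e^{d^\circ}$ and $b^\circ e^{a^\circ}$ as functions of $\e\in[-\frac12,\frac12]$. The first five derivatives of $U^\circ$ are bounded. These functions are therefore $\C^4$ in $\e$, with derivatives at most $Ce^{C\abs Y}$. Their expectations are even in $\e$, because $Y$ is symmetric. Each expectation thus equals its Taylor polynomial of degree two, up to $O(\e^4)$. With $\beta_j=\p_z^j\Va(\zs)$, the expansions to second order are
\[
a^\circ\simeq-\e qY_0-\tfrac{\e^2}2\beta_2\abs Y^2,\qquad
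d^\circ\simeq-\e qY_0-\tfrac{\e^2}2\beta_2Y_0^2,\qquad
b^\circ\simeq-\tfrac\e2\beta_2Y_0-\tfrac{\e^2}4\beta_3\abs Y^2 .
\]
By \eqref{moments}, up to errors $O(\e^4)$,
\[
\EE e^{a^\circ}=1+\e^2\big(\tfrac12q^2-\tfrac34\beta_2\big),\qquad
\EE e^{d^\circ}=1+\e^2\big(\tfrac12q^2-\tfrac12\beta_2\big),\qquad
\EE[b^\circ e^{a^\circ}]=\e^2\big(\tfrac12q\beta_2-\tfrac38\beta_3\big).
\]
It remains to insert $\beta_2=2m''(\zs)$ and $\beta_3=\frac43m'''(\zs)$.
\end{proof}

\section{Linearized equations for $p$, $q$ and $v$}\label{sec eq}

\begin{prop}[Equations for the affine part]\label{prop pq}
Under \eqref{H},
\begin{align*}
\dot q-\dot q^\ast&=-m''(\zs)(q-\qa)+O\big(\e^2+\normf v\big),\\
\dot p-\dot p^\ast&=-m'(\zs)(q-\qa)+O\big(\e^2+\normf v\big).
\end{align*}
In particular $\abs{\dot p}+\abs{\dot q}\leq C$.
\end{prop}

\begin{proof}
We have $p=U(t,\zs)$ and $q=U'(t,\zs)$. At $z=\zs$, $M=1$ and $M'=\xi=\xi'=0$. Evaluating \eqref{PU2} and its derivative at this point gives
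\[
\e^2\big(\dot p+m'(\zs)q\big)=1-I_\e(U)(\zs),\qquad\e^2\big(\dot q+m'(\zs)U''(\zs)\big)=-I_\e(U)'(\zs).
\]
Use Proposition~\ref{prop Izs} and $U''(\zs)=2m''(\zs)+O(\normf v)$, then subtract \eqref{def pa} and \eqref{def qa}.
\end{proof}

\begin{prop}[Equation for $v$]\label{prop v}
Under \eqref{H}, with $\delta_1$ small enough,
\begin{equation}\label{linear}
\e^2\p_tv=-M\big(\Xi v+\EE\D v+G\big),
\end{equation}
where $\norm G_3\leq C(\e^2+\normf v^2)$.
\end{prop}

\begin{proof}
By \eqref{PU2}, equation \eqref{linear} holds with
\[
G=\big(I_\e(U)e^\xi-1-\xi-\EE\D v\big)+\e^2\,\frac{\dot p-q\zds+\dot qx+\p_t\Va}M .
\]
In the algebra, $\xi$ and $\EE\D v$ are $O(\normf v)$. Also $e^\xi=1+\xi+O(\normf v^2)$ by \eqref{exp}. Multiplying by the expansion of Proposition~\ref{prop I} bounds the first term. The second is $O(\e^2)$ by Lemma~\ref{lem div} and Propositions~\ref{prop Va} and~\ref{prop pq}.
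\end{proof}

\section{Stability of the linearized equation}\label{sec stab}

\begin{thm}[Stability]\label{stab}
Let $v\in\C^1([0,T];\C^3(J))$ solve \eqref{linear} for some $G$, with $v(t,\zs)=v'(t,\zs)=0$. If $\e$ is small enough, independently of $n$ and $T$, then
\[
\sup_{[0,T]}\normf v\leq C\Big(\normf{v(0)}+\sup_{[0,T]}\norm G_3\Big).
\]
\end{thm}

The proof applies the following lemma near $\zs$, then far from $\zs$, and finally to the third derivative.

\begin{lem}[Maximum principle]\label{lem max}
Let $w$, $\p_tw$ and $\omega>0$ be continuous on $[0,T]\times J$, with $\log\omega$ $L$-Lipschitz in $t$. Set $A=\max\omega\abs w$. Let $B\geq0$ and $0\leq\kappa<1$, with $2\e^2L\leq(1-\kappa)\inf M$. Suppose that $\omega\abs w\leq B$ at $t=0$, and that
\[
\omega\,\abs{\e^2\p_tw+Mw}\leq M(\kappa A+B)\quad\text{at every point where }\omega\abs w>B .
\]
Then $A\leq2B/(1-\kappa)$.
\end{lem}

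\begin{proof}
If $A>B$, the maximum is reached at a point with $t>0$. Comparing with earlier times at the same $z$ gives $\p_t\abs w\geq-L\abs w$ there. Hence $(M-\e^2L)A\leq M(\kappa A+B)$ at this point, and the claim follows.
\end{proof}

Our weights are $1$, $\vp$ and $e^{-\Lambda\abs x}$, where $\Lambda$ is a constant. Since $\zds$ is bounded, the condition on $L$ holds for small $\e$.

\begin{proof}[Proof of Theorem~\ref{stab}]
Set
\[
N=\sup_{[0,T]}\normf v<\infty,\qquad\Gamma=\normf{v(0)}+\sup_{[0,T]}\norm G_3+\e N .
\]
It is enough to show that $N\leq C\Gamma$, since $C\e N$ can then be absorbed. Write $\xi=\Xi v$, $S=\EE\D v+G$ and $P=M(\xi+S)$. Then $\e^2\p_tv=-P$, and $\norm S_2\leq C\Gamma$ by \eqref{Dv}.

\smallskip
\emph{Step 1: local bound.} Let $\Lambda\geq1$ and $A=\max e^{-\Lambda\abs x}\abs{v''}$. Integrating from $\zs$ gives $\abs{v'}\leq Ae^{\Lambda\abs x}/\Lambda$ and $\abs v\leq Ae^{\Lambda\abs x}/\Lambda^2$. Therefore
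\begin{equation}\label{volterra}
\abs\xi+\abs{\xi'}\leq5Ae^{\Lambda\abs x}/\Lambda .
\end{equation}
Differentiating the equation twice,
\[
\e^2\p_tv''+Mv''=\tfrac12Mv''(\bz)-MS''-2M'(\xi'+S')-M''(\xi+S).
\]
By (A3) and \eqref{volterra}, the right-hand side multiplied by $e^{-\Lambda\abs x}$ has modulus at most
\[
M\big[(\tfrac12+C_1/\Lambda)A+C\Gamma\big],
\]
where $C_1$ does not depend on $\Lambda$. Fix $\Lambda=\max(1,4C_1)$. Lemma~\ref{lem max} with $\kappa=\frac34$ gives $A\leq C\Gamma$. Hence
\begin{equation}\label{local}
\abs\xi+\abs{\xi'}+\abs{\xi''}\leq C\Gamma\quad\text{for }\abs x\leq R .
\end{equation}

\smallskip
\emph{Step 2: global bound on $\xi$.} Since $\bz$ moves at speed $\zds/2$,
\begin{equation}\label{eq xi}
\e^2\p_t\xi=-P(z)+2P(\bz)-\e^2\zds v'(\bz).
\end{equation}
Let $\omega_0=1$ and $\omega_1=\omega_2=\vp$, so that $\omega_j(z)\leq2^j\omega_j(\bz)$. We show, for $j=0,1,2$ in turn, that $A_j:=\max\omega_j\abs{\xi^{(j)}}\leq C\Gamma$. Leibniz' rule, (A3) and the bounds for the previous values of $j$ give
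\[
P^{(j)}=M\big(\xi^{(j)}+r_j\big),\qquad\omega_j\abs{r_j}\leq C\Gamma .
\]
Differentiating \eqref{eq xi} $j$ times,
\[
\e^2\p_t\xi^{(j)}+M\xi^{(j)}=-Mr_j+2^{1-j}M(\bz)\big(\xi^{(j)}+r_j\big)(\bz)-2^{-j}\e^2\zds v^{(j+1)}(\bz).
\]
Multiply by $\omega_j$. The last term is then $O(\e^2N)$, so it is at most $CM\Gamma$ by (A2). Where $\abs x\geq R$, \eqref{far} bounds the whole right-hand side by $M(\theta A_j+C\Gamma)$. Where $\abs x\leq R$, we have $\omega_j\abs{\xi^{(j)}}\leq C\Gamma$ by \eqref{local}. Lemma~\ref{lem max} with $\kappa=\theta$ gives $A_j\leq C\Gamma$.

Thus $\norm\xi_2\leq C\Gamma$. By Lemma~\ref{lem sum}, $v=\Sigma\xi$ and $\norm{v'}_1\leq C\Gamma$.

\smallskip
\emph{Step 3: the third derivative.} By \eqref{D3}, $(\xi+\EE\D v)'''=v'''-\frac14\EE v'''(\bz+\e Y_1)$. In $P'''$, the terms where a derivative falls on $M$ are controlled by (A3) and $\norm{\xi+S}_2\leq C\Gamma$. Hence
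\[
\e^2\p_tv'''+Mv'''=M\big(\tfrac14\EE v'''(\bz+\e Y_1)+r_3\big),\qquad\vp\abs{r_3}\leq C\Gamma .
\]
Let $A_3=\max\vp\abs{v'''}$. By \eqref{weight},
\[
\tfrac14\vp(z)\,\EE\abs{v'''(\bz+\e Y_1)}\leq\tfrac12\big(1+\e\,\EE\abs{Y_1}\big)A_3\leq\tfrac34A_3 .
\]
Lemma~\ref{lem max} gives $A_3\leq C\Gamma$. Every term of $\normf v$ is now bounded by $C\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec proof}

\subsection{Global bounds for the truncated problem}\label{sec global}
Let $U$ be the maximal solution of the truncated problem with initial value $U_\e(0,\cdot)|_J$. Suppose that \eqref{H} holds on $[0,T]$, and let $N=\sup_{[0,T]}\normf v$. Proposition~\ref{prop v} and Theorem~\ref{stab} give
\[
N\leq C(\delta+N^2)\leq C\delta+C\delta_1N .
\]
We fix $\delta_1$ small enough for these two results to apply and for $C\delta_1\leq\frac12$. Then $N\leq2C\delta$. Proposition~\ref{prop pq} and \eqref{damping} then yield, on $[0,T]$,
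\begin{equation}\label{trunc est}
\normf v+\abs{q-\qa}+\abs{\dot p-\dot p^\ast}\leq C\delta .
\end{equation}
If $\delta_0$ is small enough, the inequalities \eqref{H} are strict at $t=0$, and \eqref{trunc est} makes them strict on $[0,T]$. Since $J$ is compact, $\normf{v(t)}$ is continuous in $t$. So \eqref{H} and \eqref{trunc est} hold as long as the solution exists. They bound $U$ in $\C^3(J)$ on bounded time intervals, and the solution is therefore global.

\subsection{Removal of the truncation}
Fix $\e$, and denote by $U_n$ the solution just obtained. By \eqref{trunc est}, $\abs{U_n'}\leq C$. By \eqref{trunc est} and the equation, $U_n$, $\p_tU_n$, $U_n''$ and $U_n'''$ are bounded on compact subsets of $\R_+\times\R$, uniformly in $n$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a function $U_\e$. For each $t$, the convergence holds in $\C^2_{\rm loc}(\R)$.

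Since $\abs{U_n'}\leq C$, the integrands in $I_\e(U_n)$ are dominated by $e^{C\abs Y}$, where $Y$ is again the Gaussian vector. We may thus pass to the limit in the time-integrated equation, and $U_\e$ solves \eqref{PU}. As $\abs{U_\e'}\leq C$, formula \eqref{hopfcole} defines a function $f_\e\in\C(\R_+;L^1(\R))$. It satisfies
\begin{equation}\label{duhamel}
f_\e(t)=e^{-tm/\e^2}f_\e^0+\frac1{\e^2}\int_0^te^{-(t-s)m/\e^2}\B(f_\e(s))\,ds .
\end{equation}
The function $\B(f_\e(s))$ is the convolution of a Gaussian with an $L^1$ function that depends continuously on $s$. So \eqref{duhamel} shows that $f_\e$, and hence $U_\e$, is $\C^3$ in $z$ and $\C^1$ in $(t,z)$.

The bounds in \eqref{trunc est} that involve at most two derivatives in $z$ pass to the limit pointwise. Those on $v'''$ and on $\dot p-\dot p^\ast$ pass to the limit as bounds on the increments of $v''$ and of $p-\pa$. This proves \eqref{main est}. The last assertion of the theorem follows from $\delta\leq(1+2K_0)\e^2$ and an integration in time.

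It remains to prove uniqueness. The function $\B(f)$ is the image of $f\otimes f/\norm f_{L^1}$ by a Markov kernel. So, for $f,g\geq0$ and with the convention $\B(0)=0$,
\[
\norm{\B(f)-\B(g)}_{L^1}\leq3\norm{f-g}_{L^1}.
\]
Since $m$ is bounded below, Gronwall's lemma applied to \eqref{duhamel} concludes the proof. \qed

\section{An example and discussion}\label{sec disc}

\begin{proof}[Proof of Proposition~\ref{counter}]
Here $\zs=0$, $\lambda=t$ and $M=1+z^2/2$. Assumption~\ref{ass m} holds for every $\alpha\in(0,1)$, the limit in (A4) being $\frac14$. Take $\qa=0$. Theorem~\ref{main} applies with $\delta=\e^2$, and $\p_z^2\Va(0)=2$. Hence, uniformly in $t$,
\[
\exp\big(p_\e(t)-U_\e(t,\e y)\big)=1-\e^2y^2+O\big(\e^3(1+y^4)e^{C\abs y}\big).
\]
Let $\rho=\int f_\e\,dz$. Integrating against the standard Gaussian density gives
\[
\rho=e^{t/\e^2-p_\e}\big(1-\e^2+O(\e^3)\big),\qquad\int mf_\e\,dz=\frac{\e^2}2\,e^{t/\e^2-p_\e}\big(1-3\e^2+O(\e^3)\big).
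\]
On the other hand, $\B$ preserves mass, so $\e^2\dot\rho=\rho-\int mf_\e\,dz$. Therefore
\[
\frac d{dt}\log\rho=\frac1{\e^2}-\frac12+\e^2+O(\e^3).
\]
We integrate in time and compare with $\log\rho=t/\e^2-p_\e+O(\e^2)$. Since $p_\e(0)=0$, this gives the stated expansion. It shows that $p_\e-p_{\e/2}$ is unbounded for small $\e$, which implies the last claim.
\end{proof}

\textbf{Meaning of the correction.} In this example, \eqref{def pa} gives $\pa=t/2$, whereas the equation printed in \cite{Patout} gives $\pa=t$. The remaining drift $-\e^2t$ has a simple cause. Selection lowers the variance from $\e^2$ to about $\e^2(1-2\e^2)$. This changes the mean mortality, and the effect on the logarithm of the population size accumulates in time.

\textbf{The trait distribution.} The scalar $p_\e$ cancels when $f_\e$ is normalized. In the setting of Theorem~\ref{main}, we have $\int f_\e\,dz=e^{\lambda/\e^2-p_\e}(1+O(\e^2))$, and so
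\[
\frac{f_\e(t,z)}{\int f_\e(t,\cdot)}=\frac1{\e\sqrt{2\pi}}\exp\Big(-\frac{x^2}{2\e^2}-\qa(t)x-\Va(t,z)+O\big(\delta(1+\abs x)\big)\Big),
\]
uniformly in $t\geq0$ and $z\in\R$.

\begin{thebibliography}{99}

\bibitem[Barton et~al.(2017)]{BEV}
Barton, N.~H., Etheridge, A.~M. and V\'eber, A. (2017).
The infinitesimal model: definition, derivation, and implications.
\emph{Theor. Popul. Biol.} 118, 50--73.

\bibitem[Bielecki(1956)]{Bielecki}
Bielecki, A. (1956).
Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires.
\emph{Bull. Acad. Polon. Sci. Cl. III} 4, 261--264.

\bibitem[Calvez et~al.(2019)]{CGP}
Calvez, V., Garnier, J. and Patout, F. (2019).
Asymptotic analysis of a quantitative genetics model with nonlinear integral operator.
\emph{J. \'Ec. polytech. Math.} 6, 537--579.

\bibitem[Diekmann et~al.(2005)]{DJMP}
Diekmann, O., Jabin, P.-E., Mischler, S. and Perthame, B. (2005).
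The dynamics of adaptation: an illuminating example and a Hamilton--Jacobi approach.
\emph{Theor. Popul. Biol.} 67, 257--271.

\bibitem[Fisher(1918)]{Fisher}
Fisher, R.~A. (1918).
The correlation between relatives on the supposition of Mendelian inheritance.
\emph{Trans. Roy. Soc. Edinburgh} 52, 399--433.

\bibitem[Guerand et~al.(2025)]{GHM}
Guerand, J., Hillairet, M. and Mirrahimi, S. (2025).
A moment-based approach for the analysis of the infinitesimal model in the regime of small variance.
\emph{Kinet. Relat. Models}; arXiv:2309.09567.

\bibitem[Hillairet and Mirrahimi(2026)]{HM}
Hillairet, M. and Mirrahimi, S. (2026).
Analysis of the steady solutions of the Fisher's infinitesimal model; a Hilbertian approach.
arXiv:2603.01983.

\bibitem[Patout(2020)]{Patout}
Patout, F. (2020).
The Cauchy problem for the infinitesimal model in the regime of small variance.
arXiv:2001.04682. Published in \emph{Anal. PDE} 16 (2023), no.~6, 1289--1350.

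\end{thebibliography}

\end{document}
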